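\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\MY{{\mathcal Y}}
\def\MG{{\mathcal G}}
\def\NP{{\mathrm{NP}}}
\def\coNP{{\mathrm{coNP}}}

\begin{document}

\title{Algebraically rigid graphs with forbidden induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is algebraically rigid if its edge ideal has no nontrivial infinitesimal deformations. Altmann, Bigdeli, Herzog and Lu classified the rigid graphs without induced cycles of length $4$, $5$ and $6$. We classify them when only the lengths $4$ and $5$ are excluded, and when only the lengths $4$ and $6$ are excluded. In the first case the new connected examples are exactly the subdivided complete graphs and the Heawood graph. Both classifications can be checked in polynomial time. If the excluded lengths form any finite set which contains neither of these two pairs, then deciding rigidity is coNP-complete.
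\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite simple graph with vertex set $V$ and let $K$ be a field. The edge ideal $I(G)\subseteq S=K[X_v : v\in V]$ is generated by the monomials $X_uX_v$, where $\{u,v\}$ runs through the edges of $G$. The graph $G$ is called {\em algebraically rigid}, or just {\em rigid}, if the first cotangent module $T^1(S/I(G))$ vanishes. This means that all infinitesimal deformations of $S/I(G)$ are trivial.

\medskip
\noindent{\it Leaves and branches.} Building on the work of Altmann and Christophersen \cite{AC}, Altmann, Bigdeli, Herzog and Lu \cite{ABHL} expressed rigidity by two conditions $(\alpha)$ and $(\beta)$, which have to be tested for every independent set of $G$. They proposed the problem of classifying all rigid graphs, and left open whether it has a good answer.

In their terminology a vertex of degree one is {\em free}, an edge containing a free vertex is a {\em leaf}, and an edge which meets a leaf other than itself is a {\em branch}. Let us call $G$ {\em leafy} if all its edges are branches and every vertex lying on a $3$-cycle belongs to a leaf. Their main theorem on graphs \cite[Theorem 3.10]{ABHL} says that a graph without induced cycles of length $4$, $5$ and $6$ is rigid precisely when it is leafy. Nematbakhsh \cite[Theorems 3.1 and 3.5]{N} found a local form of the general criterion, which still involves exponentially many conditions, and used it to give a shorter proof of this theorem. We know of no explicit classification under a weaker hypothesis on the induced cycles. In this paper we determine how far the hypothesis can be weakened.

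\medskip
\noindent{\it Relating edges.} Condition $(\beta)$ says that $G$ has no {\em relating edge}, a notion introduced by Brown, Nowakowski and Zverovich \cite{BNZ} in the study of well-covered graphs. They showed that it is NP-complete to decide whether a prescribed edge is relating. Levit and Tankus proved that this remains so for bipartite graphs \cite{LT2} and for graphs without cycles of length $4$ and $5$ \cite{LT1}. For graphs without cycles of length $4$ and $6$ they gave a flow algorithm, see \cite{LT1} and also \cite{LT3}. These results concern a single edge, and they exclude cycles as subgraphs and not only as induced subgraphs. They do not settle the question of rigidity, but we borrow from them the use of matchings in Section~\ref{foursix} and the general shape of the reductions in Section~\ref{hard}.

\medskip
\noindent{\it Description of contents.} In Section~\ref{four} we recall the criterion of \cite{ABHL} and simplify it for graphs without induced $4$-cycles.

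In Section~\ref{fourfive} we allow induced $6$-cycles. Let $\Sigma_n$ be the graph obtained from the complete graph $K_n$ by subdividing each edge once. Theorem~\ref{main45} states that {\em a connected graph without induced cycles of length $4$ and $5$ is rigid if and only if it is leafy, or one of the graphs $\Sigma_n$ with $n\geq 3$, or the Heawood graph}. Thus the $6$-cycle $\Sigma_3$, whose rigidity was observed in \cite{ABHL}, starts an infinite family, and there is exactly one sporadic example.

In Section~\ref{foursix} we allow induced $5$-cycles instead. Here the role of a leaf at a vertex $u$ is taken over by a {\em tuft} at $u$. This is a set $W$ of neighbors of $u$, none of which lies on a $3$-cycle with $u$, such that the neighbors of $W$ other than $u$ can be covered by fewer than $|W|$ cliques. Theorem~\ref{main46} states that {\em a graph without induced cycles of length $4$ and $6$ is rigid if and only if there is a tuft at every vertex lying on a $3$-cycle, and every edge has an end with a tuft not containing the other end}. Each of the two theorems contains \cite[Theorem 3.10]{ABHL} as a special case.

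Section~\ref{hard} shows that these results are best possible. Let $L$ be a finite set of cycle lengths, and consider the graphs with no induced cycle whose length is in $L$. By Theorem~\ref{dichotomy}, {\em rigidity of such graphs can be decided in polynomial time if $L$ contains $\{4,5\}$ or $\{4,6\}$, and is coNP-complete in all other cases}. In particular, unless $\NP=\coNP$, the class of all rigid graphs has no description whose validity for a given graph can be certified in polynomial time. In this sense the classification problem of \cite{ABHL} has a negative answer.

\section{Rigidity of graphs without induced $4$-cycles}
\label{four}

\noindent{\it The conditions $(\alpha)$ and $(\beta)$.} We write $N(u)$ for the set of neighbors of a vertex $u$ and put $N[u]=N(u)\cup\{u\}$. For $A\subseteq V$ the sets $N(A)$ and $N[A]$ are the corresponding unions over $u\in A$, and $G\setminus A$ is the subgraph induced on $V\setminus A$. We say that $A$ {\em dominates} a set $W$ if $W\subseteq N(A)$. The following criterion is the only algebraic input that we need.

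\begin{Theorem}[{\cite[Section 3]{ABHL}}]
\label{criterion}
The graph $G$ is rigid if and only if the following hold for every independent set $A$, including $A=\emptyset$.
\begin{enumerate}
\item[$(\alpha)$] No vertex of $G\setminus N[A]$ has a neighborhood in $G\setminus N[A]$ which splits into two disjoint nonempty sets such that all vertices of the first are adjacent to all vertices of the second.
\item[$(\beta)$] The graph $G\setminus N[A]$ has no isolated edge.
\end{enumerate}
\end{Theorem}

We say that $G$ satisfies $(\alpha)$, respectively $(\beta)$, if the condition holds for all $A$. Graphs without $3$-cycles satisfy $(\alpha)$. It is also clear from the criterion that $G$ is rigid if and only if all its connected components are.

For an edge $e=\{u,v\}$ we set
\[
N_0(e)=(N(u)\cup N(v))\setminus\{u,v\},\qquad U(e)=V\setminus (N[u]\cup N[v]).
\]
The edge $e$ is {\em relating} if some independent subset of $U(e)$ dominates $N_0(e)$. This is the same as saying that $e$ is isolated in some $G\setminus N[A]$ with $A$ independent. So $G$ satisfies $(\beta)$ if and only if it has no relating edge.

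\bigskip
\noindent{\it Anchors.} Let $N^*(u)$ be the set of those $x\in N(u)$ for which the edge $\{u,x\}$ lies on no $3$-cycle. An {\em anchor} at $u$ is a subset of $N^*(u)$ which is not dominated by any independent subset of $V\setminus N[u]$. (A vertex with an anchor is in particular a shedding vertex, see \cite{LT3}.) Any subset of $N^*(u)$ containing an anchor is an anchor, and $\{x\}$ is an anchor at $u$ if $x$ is a free neighbor of $u$.

An edge is {\em anchored} if at one of its ends there is an anchor which does not contain the other end. The definitions show that branches are anchored and that anchored edges are not relating.

\medskip
For the rest of this section we assume that $G$ has no induced $4$-cycle. Then
\begin{equation}
\label{clique}
N(a)\cap N(b)\text{ is a clique if $a\neq b$ are not adjacent.}
\end{equation}
For a fixed vertex $u$ and $x\in N(u)$ we put $Y_x=N(x)\setminus\{u\}$. By (\ref{clique}),
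\begin{equation}
\label{private}
\text{if $x\in N^*(u)$ and $y\in Y_x$, then $y\notin N[u]$ and $N(y)\cap N(u)=\{x\}$.}
\end{equation}
In particular the sets $Y_x$ with $x\in N^*(u)$ are pairwise disjoint. An {\em independent transversal} of $W\subseteq N^*(u)$ is an independent set $\{y_x : x\in W\}$ with $y_x\in Y_x$. Thus $W$ is an anchor if and only if it has no independent transversal.

\begin{Lemma}
\label{triangle}
Suppose that $G$ satisfies $(\alpha)$ and that the edge $e=\{w,u\}$ lies on a $3$-cycle. Then no independent subset of $U(e)$ dominates $N(w)\setminus N[u]$.
\end{Lemma}

\begin{proof}
Assume that $B$ is such a set, and let $T=N(w)\cap N(u)\neq\emptyset$. The neighborhood of $w$ in $G\setminus N[B]$ is $\{u\}\cup (T\setminus N(B))$, and $u$ is adjacent to all of $T$. So $(\alpha)$ forces $T\subseteq N(B)$. Hence $B$ dominates $N(w)\setminus\{u\}$.

Choose $k\in T$ and let $B'=B\setminus N(k)$. Then $w$, $u$ and $k$ are vertices of $G\setminus N[B']$. Any neighbor $z\neq u,k$ of $w$ in this graph is adjacent to some $b\in B\cap N(k)$. Since $z,k\in N(w)\cap N(b)$, it follows from (\ref{clique}) that $z$ is adjacent to $k$. So $k$ is adjacent to all other neighbors of $w$ in $G\setminus N[B']$, and $u$ is one of them. This contradicts $(\alpha)$.
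\end{proof}

\begin{Lemma}
\label{maximal}
Suppose that $G$ satisfies $(\alpha)$. Let $u\in V$, and let $U$ be either $V\setminus N[u]$ or $U(\{u,v\})$ for some $v\in N^*(u)$. Then every maximal independent subset $A$ of $U$ dominates $N(u)\setminus N^*(u)$.
\end{Lemma}

\begin{proof}
Assume that $w\in N(u)\setminus N^*(u)$ has no neighbor in $A$. Then $A\subseteq U(\{w,u\})$. Let $z\in N(w)\setminus N[u]$. We have $z\in U$. In the second case this follows from (\ref{private}), because $z$ has the neighbor $w\neq v$ in $N(u)$ and so cannot be adjacent to $v$. Since $z\notin A$ and $A$ is maximal, $z\in N(A)$. Thus $A$ dominates $N(w)\setminus N[u]$, contrary to Lemma~\ref{triangle}.
\end{proof}

\begin{Proposition}
\label{reduce}
Let $G$ be a graph without induced $4$-cycles.
\begin{enumerate}
\item[(a)] $G$ satisfies $(\alpha)$ if and only if there is an anchor at every vertex lying on a $3$-cycle.
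\item[(b)] Suppose that $G$ satisfies $(\alpha)$ and that $e=\{u,v\}$ lies on no $3$-cycle. If an independent subset of $U(e)$ dominates $(N^*(u)\cup N^*(v))\setminus\{u,v\}$, then $e$ is relating.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Suppose that $(\alpha)$ fails for the set $A$ at the vertex $u$. Then $u$ has neighbors in $G\setminus N[A]$, and each of them lies on a $3$-cycle with $u$. Hence $A$, which is a subset of $V\setminus N[u]$, dominates $N^*(u)$. So $u$ lies on a $3$-cycle and has no anchor.

Conversely, suppose that $G$ satisfies $(\alpha)$, that $e=\{u,v\}$ lies on a $3$-cycle, and that there is no anchor at $u$. Then $N^*(u)$ is dominated by an independent subset $A$ of $V\setminus N[u]$, which we may take to be maximal. By Lemma~\ref{maximal}, $A$ dominates $N(u)$. By (\ref{clique}), a vertex of $A\cap N(v)$ has no neighbor in $N(u)\setminus N[v]$. Therefore $A\setminus N(v)\subseteq U(e)$ dominates $N(u)\setminus N[v]$, contrary to Lemma~\ref{triangle}.

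(b) Enlarge the given set to a maximal independent subset of $U(e)$, and apply Lemma~\ref{maximal} to $u$ and to $v$.
\end{proof}

\section{Graphs without induced cycles of length $4$ and $5$}
\label{fourfive}

\noindent{\it The exceptional graphs.} We view $\Sigma_n$ as the incidence graph of $K_n$. Its vertices are the elements and the $2$-element subsets of $\{1,\ldots,n\}$, and adjacency is given by membership. The {\em Heawood graph} is the incidence graph of the points and lines of the Fano plane. For $n\geq 3$ all these graphs are bipartite of girth $6$ and have no leaves.

\begin{Proposition}
\label{exceptional}
The graphs $\Sigma_n$ with $n\geq 3$ and the Heawood graph are rigid.
\end{Proposition}

\begin{proof}
As there are no $3$-cycles, we only have to exclude relating edges. Assume that $A\subseteq U(e)$ is independent and dominates $N_0(e)$.

In $\Sigma_n$ we may assume that $e$ joins $1$ and $\{1,2\}$. Since $A$ dominates the vertex $2$, it contains $\{2,j\}$ for some $j\geq 3$. Since $A$ dominates $\{1,j\}$, it contains $j$. But $j$ and $\{2,j\}$ are adjacent.

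In the Heawood graph $e$ joins a point $p$ and a line $\ell$ through $p$. The set $A$ contains points $a_1,a_2\neq p$, one on each of the two other lines through $p$. The line $a_1a_2$ meets $\ell$ in a point $q'\neq p$. Let $q$ be the third point of $\ell$. The lines through $q$ are $\ell$, $qa_1$ and $qa_2$. Since $A$ dominates $q$, it contains one of the lines $qa_i$, and this line is adjacent to $a_i\in A$.
\end{proof}

\bigskip
\noindent{\it Vertices which belong to no leaf.} In the absence of induced $5$-cycles, anchors come from leaves.

\begin{Lemma}
\label{free}
If $G$ has no induced cycle of length $4$ or $5$, then every anchor contains a free vertex.
\end{Lemma}

\begin{proof}
Suppose that $W\subseteq N^*(u)$ contains no free vertex, and choose any $y_x\in Y_x$ for each $x\in W$. If $y_x$ and $y_{x'}$ were adjacent, then by (\ref{private}) the cycle $u,x,y_x,y_{x'},x'$ would be induced. So $W$ has an independent transversal.
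\end{proof}

In the next two lemmata $G$ is a rigid graph without induced cycles of length $4$ and $5$, and $H$ is the set of vertices of $G$ which belong to no leaf.

\begin{Lemma}
\label{H}
\begin{enumerate}
\item[(a)] No vertex of $H$ lies on a cycle, induced or not, of length at most $5$.
\item[(b)] If an edge is not a branch, then both its ends are in $H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Proposition~\ref{reduce}(a) and Lemma~\ref{free}, no vertex of $H$ lies on a $3$-cycle. Now note that a shortest cycle through a given vertex is induced.

(b) Suppose that $e=\{u,v\}$ is not a branch and that one of its ends belongs to a leaf. This leaf must be $e$ itself. So we may assume that $v$ is free, and then $u$ has no other free neighbor. By Lemma~\ref{free}, the set $N^*(u)\setminus\{v\}$ is dominated by an independent subset of $V\setminus N[u]=U(e)$. By Proposition~\ref{reduce}(b) the edge $e$ is relating, a contradiction.
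\end{proof}

Suppose that the subgraph induced on $H$ has a connected component with at least one edge, and let $C$ be its vertex set. Let $d\geq 2$ be the least degree in $G$ of a vertex of $C$, and let $D$ be the set of vertices of $C$ of degree $d$.

\begin{Lemma}
\label{matching}
Let $u\in D$, $N(u)=\{x_1,\ldots,x_d\}$ and $Y_j=N(x_j)\setminus\{u\}$. Then $N(u)\subseteq C$. Moreover, for every $i$ and every choice of vertices $y_j\in Y_j$, $j\neq i$, there are a vertex $w\in Y_i\cap D$ and a bijection
\[
\{1,\ldots,d\}\setminus\{i\}\longrightarrow N(w)\setminus\{x_i\},\qquad j\mapsto z_j,
\]
such that $z_j$ is adjacent to $y_j$ for all $j\neq i$.
\end{Lemma}

\begin{proof}
All $Y_j$ are nonempty because $u\in H$, and at least one $x_i$ belongs to $C$. We first prove the second assertion for such an $i$. Put $v=x_i$, $e=\{u,v\}$ and $A=\{y_j : j\neq i\}$. By Lemma~\ref{H}(a), applied to $u$, the set $A$ is an independent subset of $U(e)$ with $d-1$ elements.

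Assume that each $w\in Y_i$ has a neighbor $t_w\neq v$ outside $N(A)$. By Lemma~\ref{H}(a), applied to $v$, the vertices $t_w$ form an independent subset of $U(e)$. Its union with $A$ is independent and dominates $N_0(e)$, which is impossible since $G$ is rigid. Hence there exists $w\in Y_i$ with
\[
N(w)\setminus\{v\}\subseteq N(A).
\]

The vertex $w$ is not free, since $v\in H$. A free neighbor of $w$ would be different from $v$ and would therefore force $w\in A$, whereas $w\notin U(e)$. So $w\in H$. It follows that $w\in C$ and $\deg w\geq d$. As $w$ lies on no $4$-cycle, each of the $d-1$ vertices of $A$ has at most one neighbor in $N(w)$. Consequently $\deg w=d$, and the edges between $A$ and $N(w)\setminus\{v\}$ form a perfect matching. This is the required bijection.

For $j\neq i$ we have $z_j\neq x_j$, because otherwise $u,x_j,w,v$ would be a $4$-cycle. So $y_j$ is not free. Since $y_j\in Y_j$ was arbitrary, and neither $u$ nor $x_j$ is free, we conclude that $x_j\in H$. Thus $N(u)\subseteq C$, and the above argument applies to every $i$.
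\end{proof}

\bigskip
\noindent{\it The classification.} We can now prove our first main result.

\begin{Theorem}
\label{main45}
Let $G$ be a connected graph without induced cycles of length $4$ and $5$. Then $G$ is rigid if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is leafy;
\item[(b)] $G\cong\Sigma_n$ for some $n\geq 3$;
\item[(c)] $G$ is the Heawood graph.
\end{enumerate}
\end{Theorem}

\begin{proof}
A leafy graph satisfies $(\alpha)$ by Proposition~\ref{reduce}(a), and it satisfies $(\beta)$ because branches are not relating. The graphs in (b) and (c) are rigid by Proposition~\ref{exceptional}.

Conversely, let $G$ be rigid and not leafy. By Lemma~\ref{H}(a) every vertex on a $3$-cycle belongs to a leaf, so some edge is not a branch. By Lemma~\ref{H}(b) there is a component $C$ as above. Let $u$ be any vertex of $D$. We use the notation of Lemma~\ref{matching} and put $m_j=|Y_j|$. Since $x_j\in C$, we have $m_j\geq d-1$.

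Fix $i$. To each tuple $(y_j)_{j\neq i}$ the lemma assigns a pair consisting of a vertex $w\in Y_i\cap D$ and a bijection $j\mapsto z_j$. As $z_j\neq x_j$ and $x_j$ lies on no $4$-cycle, $z_j$ has at most one neighbor in $Y_j$. So the pair determines the tuple, and therefore
\begin{equation}
\label{count}
\prod_{j\neq i}m_j\;\leq\;(d-1)!\,|Y_i\cap D|\;\leq\;(d-1)!\,m_i .
\end{equation}
If equality holds throughout, then $Y_i\subseteq D$ and every pair occurs. In that case each vertex of $N(Y_i)\setminus\{x_i\}$ has a neighbor in each $Y_j$ with $j\neq i$.

Number the $x_j$ so that $m_1\leq\cdots\leq m_d$. For $i=1$ the inequality (\ref{count}) gives $(d-1)^{d-2}\leq (d-1)!$, which is false for $d\geq 4$. Hence $d=2$ or $d=3$.

\medskip
Case 1: $d=3$. From $m_2m_3\leq 2m_1\leq 2m_2$ we get $m_1=m_2=m_3=2$. So $N(u)\subseteq D$ for every $u\in D$. Since $G$ is connected, $V=D$. Thus $G$ is cubic and has girth at least $6$.

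Equality holds in (\ref{count}) for all $i$. The set $Y=Y_1\cup Y_2\cup Y_3$ is independent and has $6$ elements, so $12$ edges join it to the set $Z$ of vertices at distance $3$ from $u$. Each vertex of $Z$ has all its three neighbors in $Y$. Hence $|Z|=4$, and $G$ is bipartite with the classes $\{u\}\cup Y$ and $N(u)\cup Z$, each of size $7$. The neighborhoods of the vertices of one class are seven triples in the other class, and no two of them share a pair. They cover all $21$ pairs, so they are the lines of a Fano plane. Thus (c) holds.

\medskip
Case 2: $d=2$. Now (\ref{count}) gives $m_2\leq m_1\leq m_2$, so equality holds for $i=1,2$. Thus the two neighbors of any $u\in D$ have the same degree, and all their neighbors lie in $D$. With $P=N(D)\subseteq C$ we have $N(P)\subseteq D$, and so $V=D\cup P$ because $G$ is connected.

Suppose that $D\cap P\neq\emptyset$. If a vertex of $D$ has one neighbor in $D$, then both its neighbors are in $D$. It follows that $G$ is a cycle. By Lemma~\ref{matching} it contains the $6$-cycle $u,x_1,w,z_2,y_2,x_2$. Hence $G\cong\Sigma_3$.

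Suppose that $D\cap P=\emptyset$. Then $G$ is bipartite with the classes $D$ and $P$, and it has no $4$-cycle. So $G$ is the incidence graph of a connected simple graph $F$ with vertex set $P$ and edge set $D$, and $|P|\geq 3$. Let $u=\{x_1,x_2\}$ and $y=\{x_2,x\}$ be distinct edges of $F$. Lemma~\ref{matching} provides an edge $w=\{x_1,z\}\neq u$ of $F$ such that $z$ is an end of $y$. Necessarily $z=x$. Thus any two vertices of $F$ with a common neighbor are adjacent. Hence $F$ is complete, and (b) holds.
\end{proof}

The graphs in (b) and (c) contain induced $6$-cycles, so that we recover \cite[Theorem 3.10]{ABHL}. The next statement was known for girth at least $7$, see \cite[Corollary 3.12]{ABHL}.

\begin{Corollary}
\label{girth}
A graph of girth at least $6$ is rigid if and only if each edge is a branch or lies in a connected component isomorphic to the Heawood graph or to some $\Sigma_n$ with $n\geq 3$.
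\end{Corollary}

\section{Graphs without induced cycles of length $4$ and $6$}
\label{foursix}

\noindent{\it Tufts.} Recall that a {\em tuft} at $u$ is a set $W\subseteq N^*(u)$ such that $N(W)\setminus\{u\}$ is contained in a union of fewer than $|W|$ cliques. A tuft with one element consists of a free vertex. The matching argument in the next lemma extends that of Levit and Tankus \cite{LT1}, in whose setting the components of the graph $\Gamma$ below have at most two vertices.

\begin{Lemma}
\label{tuft}
Let $G$ be a graph without induced cycles of length $4$ and $6$, and let $W\subseteq N^*(u)$. Then $W$ is an anchor if and only if it contains a tuft. This can be decided in polynomial time.
\end{Lemma}

\begin{proof}
A tuft has no independent transversal, since an independent set meets each clique at most once. So a set containing a tuft is an anchor.

For the remaining assertions we use induction on $|W|$. Let $\Gamma$ be the graph on $\bigcup_{x\in W}Y_x$ whose edges are those edges of $G$ which join two different sets $Y_x$. We claim that
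\begin{equation}
\label{path}
\text{if $y\neq y''$ have a common neighbor in $\Gamma$, then they are adjacent in $G$.}
\end{equation}
Indeed, let $y'$ be the common neighbor, and let $y\in Y_x$, $y'\in Y_{x'}$, $y''\in Y_{x''}$. Then $x'\neq x,x''$. If $x=x''$, apply (\ref{clique}) to the vertices $x$ and $y'$. If $x\neq x''$, then by (\ref{private}) the only possible chord of the $6$-cycle $u,x,y,y',y'',x''$ is $\{y,y''\}$. This proves the claim.

Suppose first that $\Gamma$ has an induced path $y_0,y_1,y_2,y_3$. By (\ref{path}) we have $y_0,y_2\in Y_x$ and $y_1,y_3\in Y_{x'}$ for some $x\neq x'$. In particular $y_0$ and $y_3$ are not adjacent in $G$. Let $W'=W\setminus\{x,x'\}$ and $t\in Y_{x''}$ with $x''\in W'$. If $t$ is adjacent to $y_0$, then (\ref{path}) shows successively that it is adjacent to $y_1$, $y_2$ and $y_3$. Then (\ref{path}) implies that $y_0$ is adjacent to $y_3$, a contradiction. By symmetry $t$ is not adjacent to $y_3$ either. Hence $y_0$ and $y_3$ extend every independent transversal of $W'$ to one of $W$. So $W$ is an anchor if and only if $W'$ is, and the induction hypothesis applies to $W'$.

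Now suppose that $\Gamma$ has no induced path with four vertices. Then its components have diameter at most $2$, so by (\ref{path}) they are cliques of $G$. Therefore $W$ has an independent transversal if and only if one can assign to the elements $x\in W$ pairwise distinct components of $\Gamma$ meeting $Y_x$. If this is impossible, Hall's theorem gives a subset $W_0\subseteq W$ such that $\bigcup_{x\in W_0}Y_x$ meets fewer than $|W_0|$ components. This subset is a tuft.

The procedure just described consists of at most $|W|$ searches for an induced path with four vertices and one bipartite matching problem. So it takes polynomial time.
\end{proof}

\bigskip
\noindent{\it The classification.} It remains to see that the two ends of an edge can be treated separately. For this we use an exchange argument of the kind which produces kernels in bipartite digraphs.

\begin{Lemma}
\label{merge}
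Let $G$ be a graph without induced cycles of length $4$ and $6$ which satisfies $(\alpha)$. Then every edge which is not anchored is relating.
\end{Lemma}

\begin{proof}
Suppose that $e=\{u,v\}$ is not anchored. Then $e$ lies on no $3$-cycle, since otherwise Proposition~\ref{reduce}(a) would give an anchor at $u$, and $v\notin N^*(u)$. The sets $X=N^*(u)\setminus\{v\}$ and $X'=N^*(v)\setminus\{u\}$ are not anchors at $u$ and $v$, respectively. So both have independent transversals, and by (\ref{private}) these are contained in $U(e)$. Fix an independent transversal $A'$ of $X'$. Among all independent subsets of $U(e)$ which dominate $X$, choose $A$ with $|A\cap A'|$ as large as possible. By Proposition~\ref{reduce}(b) it suffices to show that $A$ dominates $X'$.

Assume that $x'\in X'$ has no neighbor in $A$, and let $y'\in A'$ be adjacent to $x'$. The set
\[
\widetilde A=(A\setminus N(y'))\cup\{y'\}\subseteq U(e)
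\]
is independent. Since $A'$ is independent and $y'\notin A$, we have $|\widetilde A\cap A'|>|A\cap A'|$. We obtain a contradiction by showing that $\widetilde A$ dominates $X$.

Let $x\in X$ and let $y\in A$ be adjacent to $x$. If $y\notin\widetilde A$, then $u,x,y,y',x',v$ is a $6$-cycle, and it must have a chord. No chord contains $u$ or $v$, because $y,y'\in U(e)$ and $e$ lies on no $3$-cycle. The pair $\{x,x'\}$ is not a chord, since $u,x,x',v$ would be an induced $4$-cycle. The pair $\{y,x'\}$ is not a chord by the choice of $x'$. Hence $x$ is adjacent to $y'\in\widetilde A$.
\end{proof}

\begin{Theorem}
\label{main46}
Let $G$ be a graph without induced cycles of length $4$ and $6$. Then $G$ is rigid if and only if both of the following conditions hold:
\begin{enumerate}
\item[(a)] there is a tuft at every vertex lying on a $3$-cycle;
\item[(b)] for every edge $\{u,v\}$ there is a tuft at $u$ not containing $v$, or a tuft at $v$ not containing $u$.
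\end{enumerate}
These conditions can be checked in polynomial time.
\end{Theorem}

\begin{proof}
By Proposition~\ref{reduce}(a) and Lemma~\ref{tuft}, condition (a) is equivalent to $(\alpha)$. By Lemma~\ref{tuft}, condition (b) says that all edges are anchored. In the presence of $(\alpha)$ this is equivalent to $(\beta)$, by Lemma~\ref{merge}. To check (a) and (b) one applies the algorithm of Lemma~\ref{tuft} to the sets $N^*(u)$ and $N^*(u)\setminus\{v\}$.
\end{proof}

The theorem applies in particular to all graphs without induced even cycles. If $G$ has in addition no induced $5$-cycle, then by Lemma~\ref{free} every tuft contains a free vertex, and (a) and (b) say that $G$ is leafy.

\begin{Example}
Take a $5$-cycle $u,a,b,c,a'$, and attach one leaf to $u$ and two leaves to each of $b$ and $c$. All edges except the leaf at $u$ are branches. The set $\{a,a'\}$ is a tuft at $u$, because $\{b,c\}$ is a clique. So this graph is rigid, although it is not leafy.
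\end{Example}

\section{The remaining classes of graphs}
\label{hard}

\noindent{\it A transversal problem.} By an {\em instance} we mean a pair $(\Gamma,\MY)$, where $\Gamma$ is a graph whose components are paths with at most three vertices, and $\MY=\{Y_1,\ldots,Y_m\}$ is a partition of $V(\Gamma)$. A {\em solution} is an independent set of $\Gamma$ which meets every $Y_i$.

Let $M(\Gamma,\MY)$ be the bipartite multigraph whose vertices are the classes $Y_i$ and the components of $\Gamma$, and which has for each $y\in V(\Gamma)$ one edge joining the class of $y$ to the component of $y$. Two parallel edges count as a cycle of length $2$.

\begin{Lemma}
\label{sat}
Fix an integer $g$. It is NP-complete to decide whether an instance has a solution, even if $M(\Gamma,\MY)$ has no cycle of length at most $g$.
\end{Lemma}

\begin{proof}
By Tovey \cite{T}, satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times. Given such a formula, take the occurrences of literals as the vertices of $\Gamma$, join complementary occurrences, and let the classes be the clauses. This instance has a solution if and only if the formula is satisfiable.

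Now let $y$ be a vertex in a class $Y$. Add to $\Gamma$ a new isolated edge $\{y',y''\}$, replace $y$ by $y'$ in $Y$, and add the new class $\{y'',y\}$. A solution of the old instance extends to one of the new instance: add $y'$ if it contains $y$, and add $y''$ otherwise. Conversely, a solution of the new instance which contains $y'$ avoids $y''$ and hence contains $y$. So every new solution restricts to an old one.

In $M(\Gamma,\MY)$ this operation replaces the edge belonging to $y$ by a path of length $3$. Performing it $g$ times for each of the original vertices removes all cycles of length at most $g$.
\end{proof}

\bigskip
\noindent{\it Two constructions.} As in \cite{BNZ,LT1,LT2}, we encode an instance in the question whether one particular edge is relating. In addition we have to control all induced cycles and to make sure that no other edge is relating.

\begin{Proposition}
\label{chordalbip}
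From an instance $(\Gamma,\MY)$ one can construct in polynomial time a graph $G$, all of whose induced cycles have length $4$, such that $G$ is rigid if and only if the instance has no solution.
\end{Proposition}

\begin{proof}
We first define a graph $G_0$. Its vertex set is the disjoint union of
\[
X=\{v,x_1,\ldots,x_m\},\qquad X'=\{u\}\cup E(\Gamma),\qquad Y=V(\Gamma),\qquad Y'=\{y' : y\in Y\}.
\]
Join every vertex of $X$ to every vertex of $X'$. Join $x_i$ to all $y\in Y_i$, join $y$ to $y'$, and join $y'$ to all $f\in E(\Gamma)$ with $y\in f$. Then $G_0$ is bipartite with the classes $X\cup Y'$ and $X'\cup Y$.

Assume that $G_0$ has an induced cycle $Z$ of length at least $6$. The graph $G_0\setminus X'$ is a forest, since each $y$ has only one neighbor in $X$ and each $y'$ has degree one there. The graph $G_0\setminus X$ is a forest because $\Gamma$ is a forest. So $Z$ meets both $X$ and $X'$. Its vertices in $X\cup X'$ induce a complete bipartite graph, which must be a path with two or three vertices. The rest of $Z$ is then a path with at least three vertices in $Y\cup Y'$. This is impossible, as $Y\cup Y'$ induces a matching.

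For $e=\{u,v\}$ we have $N_0(e)=\{x_1,\ldots,x_m\}\cup E(\Gamma)$ and $U(e)=Y\cup Y'$. If $T$ is a solution, then $T\cup\{y' : y\notin T\}$ is independent and dominates $N_0(e)$. Conversely, let $A\subseteq U(e)$ be independent and dominate $N_0(e)$. Then $A\cap Y$ meets every $Y_i$. Moreover, every edge of $\Gamma$ has an end $y$ with $y'\in A$, and hence with $y\notin A$. So $A\cap Y$ is a solution. Thus $e$ is relating in $G_0$ if and only if the instance has a solution.

Let $G$ be obtained from $G_0$ by replacing each vertex other than $u$ and $v$ by two copies, called twins. Two vertices of $G$ are adjacent if and only if their images in $G_0$ are. The graph $G$ is bipartite, so it satisfies $(\alpha)$. An induced cycle of length at least $5$ cannot contain a pair of twins, so it would project to an induced cycle of $G_0$ of the same length. Hence all induced cycles of $G$ have length $4$.

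By projecting and lifting independent sets we see that $e$ is relating in $G$ if and only if it is relating in $G_0$. Any other edge $e'=\{a,b\}$ of $G$ has an end, say $a$, with a twin $a^*$. Then $a^*\in N_0(e')$, and $a^*$ has no neighbor in $U(e')$. So $e'$ is not relating. The assertion follows from Theorem~\ref{criterion}.
\end{proof}

\begin{Proposition}
\label{girthfive}
Let $g\geq 4$, and let $(\Gamma,\MY)$ be an instance such that $M(\Gamma,\MY)$ has no cycle of length at most $g$. One can construct in polynomial time a graph $G$, all of whose induced cycles have length $5$, $6$ or more than $g$, such that $G$ is rigid if and only if the instance has no solution.
\end{Proposition}

\begin{proof}
Start with $\Gamma$ and attach two leaves to each of its vertices. Add new vertices $u,v,x_1,\ldots,x_m$. Join $u$ to $v$ and to all $x_i$, and join $x_i$ to all $y\in Y_i$. This defines $G$.

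An induced cycle through $u$ contains exactly two of the $x_i$, and its remaining vertices form a path in $\Gamma$ which joins two different classes. This path has two or three vertices, so the cycle has length $5$ or $6$. A cycle avoiding $u$ uses some of the edges $\{x_i,y\}$, because $\Gamma$ is a forest. These edges correspond to the edges of $M(\Gamma,\MY)$, and those used by the cycle form a closed trail there. So the cycle has length more than $g$. In particular $G$ has no $3$-cycle and satisfies $(\alpha)$.

Every edge other than $e=\{u,v\}$ is a branch, and hence is not relating. Finally $N_0(e)=\{x_1,\ldots,x_m\}$, and the neighbors of $x_i$ in $U(e)$ are the vertices of $Y_i$. So $e$ is relating if and only if the instance has a solution.
\end{proof}

\bigskip
\noindent{\it The dichotomy.} For a set $L$ of integers $\geq 3$, let $\MG_L$ be the class of graphs with no induced cycle whose length belongs to $L$.

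\begin{Theorem}
\label{dichotomy}
Let $L$ be a finite set of integers $\geq 3$. If $\{4,5\}\subseteq L$ or $\{4,6\}\subseteq L$, then rigidity of graphs in $\MG_L$ can be decided in polynomial time. Otherwise this problem is coNP-complete.
\end{Theorem}

\begin{proof}
The first statement follows from Theorem~\ref{main45}, applied to each connected component, and from Theorem~\ref{main46}.

For any $L$ the problem is in coNP, since an independent set violating $(\alpha)$ or $(\beta)$ can be verified in polynomial time. For $(\alpha)$ one has to test whether the complement of the graph induced on a neighborhood is disconnected. If $L$ contains neither of the two pairs, then $4\notin L$ or $L\cap\{5,6\}=\emptyset$. In the first case hardness follows from Lemma~\ref{sat} and Proposition~\ref{chordalbip}. In the second case it follows from Lemma~\ref{sat} and Proposition~\ref{girthfive}, with $g\geq 4$ an upper bound for $L$.
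\end{proof}

If a coNP-complete problem lies in NP, then $\NP=\coNP$. So we obtain

\begin{Corollary}
\label{nogood}
Unless $\NP=\coNP$, rigid graphs cannot be characterized by the existence of a certificate which is verifiable in polynomial time. This holds already for bipartite graphs all of whose induced cycles have length $4$, and for graphs of girth at least $5$.
\end{Corollary}

\begin{Remark}
Finiteness of $L$ was used only when $L$ contains $4$ but neither $5$ nor $6$, and there some restriction is needed. Let $L$ consist of all integers $\geq 3$ except $5$ and $6$. The graphs in $\MG_L$ have no subgraph $K_{2,2}$ and no induced cycle of length more than $6$, so they have bounded tree-width by a theorem of Wei{\ss}auer \cite{W}. Since $(\alpha)$ and $(\beta)$ can be expressed in monadic second-order logic, Courcelle's theorem \cite{C} gives a polynomial algorithm for this class. We do not determine the complexity for all infinite sets $L$ of this kind.
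\end{Remark}

\begin{thebibliography}{99}

\bibitem{ABHL} K. Altmann, M. Bigdeli, J. Herzog and D. Lu, Algebraically rigid simplicial complexes and graphs, J. Pure Appl. Algebra {\bf 220} (2016), 2914--2935. arXiv:1503.08080.

\bibitem{AC} K. Altmann and J. A. Christophersen, Cotangent cohomology of Stanley--Reisner rings, Manuscripta Math. {\bf 115} (2004), 361--378.

\bibitem{BNZ} J. I. Brown, R. J. Nowakowski and I. E. Zverovich, The structure of well-covered graphs with no cycles of length 4, Discrete Math. {\bf 307} (2007), 2235--2245.

\bibitem{C} B. Courcelle, The monadic second-order logic of graphs I. Recognizable sets of finite graphs, Inform. and Comput. {\bf 85} (1990), 12--75.

\bibitem{LT1} V. E. Levit and D. Tankus, On relating edges in graphs without cycles of length 4, arXiv:0908.4016.

\bibitem{LT2} V. E. Levit and D. Tankus, Complexity results for generating subgraphs, arXiv:1401.0294.

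\bibitem{LT3} V. E. Levit and D. Tankus, Recognizing $\mathbf{W_2}$ graphs, arXiv:2306.17272.

\bibitem{N} A. Nematbakhsh, Cotangent cohomology of quadratic monomial ideals, arXiv:1609.06274.

\bibitem{T} C. A. Tovey, A simplified NP-complete satisfiability problem, Discrete Appl. Math. {\bf 8} (1984), 85--89.

\bibitem{W} D. Wei{\ss}auer, In absence of long chordless cycles, large tree-width becomes a local phenomenon, arXiv:1803.02703.

\end{thebibliography}

\end{document}
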